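\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand\cU{\mathcal U}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}
\newcommand\bbZ{\mathbb Z}
\newcommand\bz{\mathbf z}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\codim{\operatorname{codim}}
\newcommand\ind{\operatorname{ind}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Kot{Kot\v{e}\v{s}ovec}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title[Exact periods in the $q$-Queens Problem]{Exact Periods in the $q$-Queens Problem\\ on the Square Board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of nonattacking placements of $q$ identical riders on an $n\times n$ board is a quasipolynomial in $n$. Chaiken, Hanusa, and Zaslavsky proved that its three highest coefficients are constant. We find the exact periods of the next three, for every rider and every $q\geq4$, and give a criterion that rules out cancellation in the later ones.

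The criterion decides \Kot's conjecture that the period for $q$ queens is $\lcm(1,\dots,F_q)$, where $F_q$ is the Fibonacci number. The conjecture is true for $q\leq8$ and false for $q=9$. His conjecture on the denominator of the generating function fails for every $q\geq9$. We also disprove the conjecture that the period always equals the denominator of the inside-out polytope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-Queens Problem is to count the placements of $q$ mutually nonattacking queens on an $n\times n$ board, with $q$ fixed and $n$ varying. The same question can be asked of any \emph{rider}, a piece that moves any distance in finitely many directions. Chaiken, Hanusa, and Zaslavsky studied it in a series of papers \cite{I,II,III,IV,V,VI}, which we call Parts I--VI. By Part~I the count is a quasipolynomial,
\[
u(q;n)=\gamma_0(n)n^{2q}+\gamma_1(n)n^{2q-1}+\dots+\gamma_{2q}(n),
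\]
whose period $p$ divides the denominator $D$ of an inside-out polytope \cite{BZ}. Let $p_i$ be the least period of $\gamma_i$. The main theorem of Part~II, the Square-Board Coefficient Theorem \cite[Theorem 5.1]{II}, shows that $p_0=p_1=p_2=1$ and bounds the other $p_i$ from above.

Lower bounds are harder, because $\gamma_i$ is an alternating sum whose periodic terms might cancel. Exact periods have been found in special cases. Part~II gives $p$ for two copies of any rider and $p_3$ for one-move riders. Part~III gives $p_3,p_4,p_5$ for pieces whose moves are among the queen's. Part~IV gives $p$ for one-move riders, Part~V treats the nightrider and its subpieces, and Part~VI the bishop. Many denominators are computed in Part~IV and by Hanusa and Mahankali \cite{HM}, but a denominator bounds the period only from above.

Our main result, Theorem~\ref{T:main}, determines $p_3$, $p_4$, and $p_5$ for every rider. It proves Conjecture 8.2 of Part~II and disproves Conjecture 8.3. For every $i$ it also gives a condition under which a prescribed integer must divide $p_i$. The reason is that the contributions of certain faces of codimension two all have the same sign. This is analogous to the theorem of Beck, Sam, and Woods \cite{BSW} that the second coefficient of an Ehrhart quasipolynomial has the largest period allowed by its facets.

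In Section~\ref{S:queens} we apply the theorem to the queen. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers and put
\[
\ell_q:=\lcm(1,2,\dots,F_q).
\]
\Kot\ conjectured that $p=\ell_q$ \cite[p.~31]{K}; see \cite[Section 8.3]{II} and \cite[Section 5.1]{V}. The values $6$, $60$, $840$, $360360$ for $q=4,\dots,7$ had been read from empirical formulas. He also conjectured the reduced denominator of $\sum_n u(q;n)x^n$ \cite[p.~22]{K}, whose degree is recorded in \cite{OEIS}. In it the cyclotomic polynomial $\Phi_t$ has exponent $2(q-\kappa+1)$ when $F_{\kappa-1}<t\leq F_\kappa$ and $\kappa\leq q$. Theorem~\ref{T:queens} proves the first conjecture for $q\leq8$ and disproves it for $q=9$, where $F_9=34$ but $37$ divides the period. It disproves the second for all $q\geq9$. The proof needs no computer.

Some condition against cancellation is necessary. In Section~\ref{S:collapse} we give riders for which $p\neq D$, contrary to Conjecture 8.6 of Part~II, which is restated in \cite{IV,V,HM}. Such period collapse is familiar for general polytopes \cite{MW}. We end with a bound on recurrences and with the questions that remain open.

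\section{Preliminaries}

A rider has a nonempty finite set of pairwise nonparallel \emph{basic moves} $m=(c,d)\in\bbZ^2$ with $\gcd(c,d)=1$. Put $\hat d:=\max(|c|,|d|)$, and let $\Lambda$ be the least common multiple of the numbers $\hat d$. A configuration is a point $\bz=(z_1,\dots,z_q)$ with $z_j=(x_j,y_j)$. Pieces $j$ and $l$ attack along $m$ when the \emph{attack form} $d(x_j-x_l)-c(y_j-y_l)$ vanishes.

Let $\mathscr L$ be the intersection lattice of these hyperplanes and $\mu(\cU):=\mu(\hat0,\cU)$ its M\"obius function. Recall that $(-1)^{\codim\cU}\mu(\cU)>0$. For $\cU\in\mathscr L$ write $\cP_\cU:=\cU\cap[0,1]^{2q}$ and
\[
\alpha(\cU;n):=|\cU\cap\{1,\dots,n\}^{2q}|=\sum_{s=0}^{\dim\cU}\bar\gamma_s(\cU;n)\,n^{\dim\cU-s}.
\]
This is the number of lattice points in $(n-1)\cP_\cU$. (Part~II omits the factor $n^2$ for each uninvolved piece, which does not affect the coefficients.) M\"obius inversion gives
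\begin{equation}\label{E:mobius}
q!\,\gamma_i(n)=\sum_{\codim\cU\leq i}\mu(\cU)\,\bar\gamma_{i-\codim\cU}(\cU;n).
\end{equation}
The Parity Theorem \cite[Theorem 4.1]{II} says that $\alpha(\cU;-n)=(-1)^{\dim\cU}\alpha(\cU;n)$, that is,
\begin{equation}\label{E:parity}
\bar\gamma_s(\cU;-n)=(-1)^s\,\bar\gamma_s(\cU;n).
\end{equation}

We expand a periodic function as $h(n)=\sum_\zeta\widehat h(\zeta)\zeta^n$, over roots of unity. Its least period is the least common multiple of the orders of those $\zeta$ with $\widehat h(\zeta)\neq0$. If $h$ is real and even, then $\widehat h$ is real. If $h$ is real and odd, then $\widehat h$ is purely imaginary.

A \emph{face} will mean a nonempty face $\cF$ of a specified $\cP_\cU$. Its \emph{depth} is its codimension $s$ in $\cP_\cU$, and its \emph{level} is $2q-\dim\cF=\codim\cU+s$. A \emph{ridge} is a face of depth $2$. The affine span of $\cF$ is cut out of $\cU$ by $s$ independent \emph{fixations}, each setting one coordinate equal to $0$ or $1$. The \emph{index} $\ind\cF$ is the least positive integer $N$ for which the affine span of $N\cF$ contains a lattice point. Define
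\[
\pi_i:=\lcm\{\ind\cF:\cF\text{ has level }i\}.
\]
The index of a face divides the index of each of its faces. Hence $\pi_i$ divides $\pi_{i+1}$, and $\pi_{2q}=D$, the least common denominator of all vertices.

Every $\cU$ is invariant under translating all the pieces together. So in computing an index we may ignore a fixation that is the only one on its axis ($x$ or $y$). In particular, faces of depth at most $1$ have index $1$.

Call an integral configuration of $\kappa$ pieces \emph{rigid} if its attack equations determine it up to translation and scaling.

\begin{lem}\label{L:rigid}
Suppose the coordinate differences of a rigid configuration of $\kappa\leq q$ pieces have greatest common divisor $1$, and its bounding box has sides $w\geq h$. Let $\cU$ be defined by its attack equations. Then every vertex of $\cP_\cU$ has denominator $1$ or $w$. If $w>h$, then $\cP_\cU$ has a ridge of level $2\kappa-1$ and index $w$.
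\end{lem}

\begin{proof}
The other pieces contribute a cube as a factor. A point of the remaining factor is a translate of $\lambda$ times the configuration, with $|\lambda|\leq1/w$. At a vertex, $\lambda\in\{0,\pm1/w\}$ and the box is pushed into a corner of the square. If $w>h$, the points with $\lambda=1/w$ form a segment, and hence give a ridge. Its index is $w$, and $\codim\cU=2\kappa-3$.
\end{proof}

\section{The Periodic Part of a Subspace Count}

We use the local lattice-point formula, in the form proved by Berline and Vergne \cite{BV}. Let $P$ be a rational polytope in a space with a lattice $L$ and a rational scalar product. Then
\begin{equation}\label{E:local}
|P\cap L|=\sum_{\cF}\omega(P,\cF)\vol\cF .
\end{equation}
Here $\cF$ runs over the faces of $P$, and $\vol$ is volume relative to the lattice. The number $\omega(P,\cF)$ depends only on the \emph{transverse cone}, which is the image of the supporting cone along $\cF$ in the quotient by the directions of $\cF$. The quotient carries the projected lattice and scalar product, and $\omega$ is unchanged when the cone is translated by a lattice vector.

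For a positive integer $g$ let $\bar n\in\{0,\dots,g-1\}$ be the residue of $n$ modulo $g$, and put
\[
\rho_g(n):=\frac{\bar n(g-\bar n)}{2g}.
\]
The central second difference of $\rho_g$ is $1-1/g$ at multiples of $g$ and $-1/g$ elsewhere. Therefore
\begin{equation}\label{E:rho}
\widehat\rho_g(\zeta)=-\frac1{g\,|1-\zeta|^2}\qquad\text{if }\zeta^g=1,\ \zeta\neq1.
\end{equation}

Part (a) of the next lemma is a form of McMullen's theorem on periods \cite{McM}.

\begin{lem}\label{L:ridge}
Let $\cU\in\mathscr L$.
\begin{enumerate}
\item[(a)] If the Fourier coefficient of $\bar\gamma_s(\cU;\cdot)$ at $\zeta$ is nonzero, then the order of $\zeta$ divides the index of some face of $\cP_\cU$ of depth $s$.
\item[(b)] Up to an additive constant,
\[
\bar\gamma_2(\cU;n)=\sum_{\cF}\vol\cF\cdot\rho_{\ind\cF}(n),
\]
summed over the ridges of $\cP_\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=n-1$. By \eqref{E:local},
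\[
\alpha(\cU;n)=\sum_\cF\omega_\cF(N)\vol\cF\cdot N^{\dim\cF},
\]
where $\omega_\cF$ has period dividing $\ind\cF$. Only faces of depth at most $s$ contribute to $\bar\gamma_s$, and each of them contains a face of depth $s$. This proves (a).

Faces of depth $0$ and $1$ contribute a constant to $\bar\gamma_2$. For (b) it therefore suffices to show that $\omega_\cF(n-1)-\rho_g(n)$ is constant for a ridge $\cF$ of index $g>1$.

The ridge lies in exactly two facets, given by two fixations. These must be on the same axis and have different values. Otherwise the span of $\cF$ would contain a configuration with all pieces in one corner, and $g$ would be $1$. Say they are $x_1=0$ and $x_2=1$. Then $(x_1,x_2)$ are coordinates on the quotient space, and the transverse cone of the dilate is $\{x_1\geq0,\ x_2\leq N\}$. The projected lattice contains $(1,1)$, so it is $\{(x_1,x_2)\in\bbZ^2:x_1\equiv x_2 \bmod g\}$.

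Apply \eqref{E:local} in this plane to the triangle $0\leq x_1\leq x_2\leq N$. Its vertex $(0,N)$ has the same cone. Every other face contains one of the lattice points $(0,0)$ and $(N,N)$, and so contributes a polynomial in $N$. The number of lattice points in the triangle is
\[
\sum_{k\geq0}\max(n-kg,0)=\frac{n^2}{2g}+\frac n2+\rho_g(n).
\]
Thus $\omega_\cF(n-1)-\rho_g(n)$ is a polynomial. It is also periodic, so it is constant.
\end{proof}

\section{The Periods of the Coefficients}

Let $\Lambda'$ be the least common multiple of $\Lambda$ and the following numbers, taken over all pairs of basic moves $(c,d)$, $(c',d')$ with $cdc'd'<0$:
\[
\gcd(c,c')\ \text{ if }\ \Big|\frac cd\Big|+\Big|\frac{c'}{d'}\Big|>1,
\qquad
\gcd(d,d')\ \text{ if }\ \Big|\frac dc\Big|+\Big|\frac{d'}{c'}\Big|>1.
\]

\begin{thm}[Coefficient Period Theorem]\label{T:main}
Consider any rider on the square board. Let $3\leq i\leq2q$, and let $\zeta$ be a root of unity of order $t>1$.
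\begin{enumerate}
\item[(a)] If no face of level $i$ has index divisible by $t$, then $\widehat\gamma_i(\zeta)=0$. Hence $p_i$ divides $\pi_i$.
\item[(b)] Suppose that $i\leq5$, or that no face of level $i$ and depth at least $4$ has index divisible by $t$. Then
\begin{equation}\label{E:main}
q!\operatorname{Re}\widehat\gamma_i(\zeta)=\frac{(-1)^{i-1}}{|1-\zeta|^2}\sum_{\codim\cU=i-2}|\mu(\cU)|\sum_{\cF}\frac{\vol\cF}{\ind\cF},
\end{equation}
where $\cF$ runs over the ridges of $\cP_\cU$ with index divisible by $t$. If there is such a ridge, then $\widehat\gamma_i(\zeta)\neq0$ and $t$ divides $p_i$.
\item[(c)] If $i\leq5$ and $q\geq i-1$, then $p_i=\pi_i$, and this number is the least common multiple of the indices of the ridges of level $i$. In particular,
\[
p_3=\Lambda\quad(q\geq2),\qquad p_4=\Lambda'\quad(q\geq3).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from \eqref{E:mobius} and Lemma~\ref{L:ridge}(a).

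For (b), put $s=i-\codim\cU$ in \eqref{E:mobius}. By \eqref{E:parity}, the terms with $s$ odd do not contribute to the real part. The terms with $s=0$ are constant. Now consider even $s\geq4$. Under the second hypothesis these terms do not contribute, by Lemma~\ref{L:ridge}(a). If $i\leq5$, then $s=4$ and $\codim\cU\leq1$. In that case $\alpha(\cU;n)$ is $n^{2q}$, or $n^{2q-4}$ times a cubic quasipolynomial, so $\bar\gamma_4=0$. Only $s=2$ is left, and Lemma~\ref{L:ridge}(b) with \eqref{E:rho} gives \eqref{E:main}.

For (c), let $\lambda_i$ be the least common multiple of the indices of the ridges of level $i$. By (a) and (b), $\lambda_i\mid p_i\mid\pi_i$. We must show that $\pi_i\mid\lambda_i$.

\smallskip
\textbf{Codimension 1.} By Lemma~\ref{L:rigid}, all faces for a hyperplane with move $(c,d)$ have index dividing $\hat d$. If $\hat d>1$, some ridge has index $\hat d$. Hence $\pi_3=\lambda_3=\Lambda$.

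\smallskip
\textbf{Codimension 2.} We claim that every face $\cF$ of depth at most $3$ has index dividing $\Lambda'$. If the two hyperplanes involve the same pair of pieces, then $\cP_\cU$ is integral. If they involve disjoint pairs, then $\cP_\cU$ is a product and the index divides $\Lambda$.

Otherwise we may write
\begin{equation}\label{E:path}
z_2-z_1=a\,(c,d),\qquad z_3-z_2=b\,(c',d'),
\end{equation}
where the two moves may be equal. The three pieces are integral exactly when $z_1$, $a$, and $b$ are. Choose independent fixations defining the span of $\cF$, and disregard those on other pieces. At most one axis carries more than one of them. Say it is the $x$-axis, and ignore the other axis.

A segment parallel to $(c,d)$ can join the left and right sides of the square only if $|c|=\hat d$. So the index divides $\Lambda$ if $x_1,x_2,x_3$ are all fixed, or if $x_2$ and one other are fixed. It is $1$ if the fixed values are all equal.

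By symmetry there remains the case $x_1=0$, $x_3=1$, where the index is $\gcd(c,c')$. Suppose this does not divide $\Lambda$. Then $|c|<|d|$ and $|c'|<|d'|$. Each step of the path has height at most $1$, so on $\cF$ we have
\[
0<1-|c'/d'|\leq x_2\leq|c/d|<1.
\]
The heights $x_2|d/c|$ and $(1-x_2)|d'/c'|$ add up to more than $1$, so the two slopes have opposite signs. The chosen fixations impose only one condition on $(a,b)$, so $x_2$ is not constant on $\cF$. Hence $|c/d|+|c'/d'|>1$, and the claim follows.

Conversely, suppose the slopes have opposite signs and $|c/d|+|c'/d'|>1$. For $x_2$ in an open interval, the path with $x_1=0$ and $x_3=1$ has height less than $1$. These paths give a ridge of level $4$ and index $\gcd(c,c')$. The same holds with the axes exchanged.

\smallskip
\textbf{Raising the level.} Take any ridge constructed above, and require an uninvolved piece to lie on the line through two attacking pieces. This raises $\codim\cU$ by $1$ and gives a ridge with the same index. The step can be repeated. Hence $\Lambda'\mid\lambda_4$ for $q\geq3$, and $\Lambda'\mid\lambda_5$ for $q\geq4$.

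\smallskip
Since faces of depth at most $1$ have index $1$, we conclude that $\pi_4\mid\Lambda'\mid\lambda_4$ and $\pi_5\mid\lcm(\Lambda',\lambda_5)=\lambda_5$.
\end{proof}

The formula $p_3=\Lambda$ proves Conjecture 8.2 of Part~II. Conjecture 8.3 says that $p_4$ divides $\Lambda$. It fails for the rider with moves $(2,3)$ and $(2,-3)$, which has $\Lambda=3$ and $p_4=6$.

As a check on \eqref{E:main}, take three queens. Twelve subspaces describe a triangle with two diagonal sides. Each has $|\mu|=1$ and two ridges of index $2$ and volume $1/2$. The formula gives $\widehat\gamma_5(-1)=1/4$, in agreement with Part~III.

\section{Queens}\label{S:queens}

\begin{thm}\label{T:queens}
Consider $q$ queens on the square board.
\begin{enumerate}
\item[(a)] If $q\leq8$, then $p=D=\ell_q$.
\item[(b)] If $q\geq9$, then $37$ divides $p_{17}$, and $\sum_nu(q;n)x^n$ has a pole of multiplicity exactly $2(q-8)$ at each primitive $37$th root of unity.
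\end{enumerate}
\end{thm}

As $37$ is prime and $F_9=34$, the period for nine queens does not even divide $\ell_9$. As $F_9<37\leq F_{10}$, the conjectured exponent of $\Phi_{37}$ is $2(q-9)$, which is wrong for every $q\geq9$.

To apply Theorem~\ref{T:main} we need upper bounds on indices. We get them by counting spanning trees, an idea borrowed from the theory of squared rectangles of Brooks, Smith, Stone, and Tutte \cite{BSST}.

\subsection{Systems of attack forms}

The queen's attack forms are of two families. The \emph{axial} forms are $x_j-x_l$ (\emph{vertical}) and $y_j-y_l$ (\emph{horizontal}). The \emph{diagonal} forms are $(x_j+\epsilon y_j)-(x_l+\epsilon y_l)$, of sign $\epsilon=\pm1$. A \emph{system} is a linearly independent set $\Sigma$ of attack forms. It defines a map $\bbZ^{2q}\to\bbZ^\Sigma$ with finite cokernel $G(\Sigma)$.

The substitution $(x,y)\mapsto(x+y,x-y)$ turns axial forms into diagonal forms, and diagonal forms into doubled axial forms. Applying it to $\Sigma$ and dropping the factors $2$ gives a system $\Sigma^*$, in which the two families are exchanged. Let $e(\Sigma)$ be the greatest common divisor of the exponents of $G(\Sigma)$ and $G(\Sigma^*)$. If $\Sigma\subseteq\Sigma^+$, then $G(\Sigma)$ is a quotient of $G(\Sigma^+)$, and likewise for the starred systems. So $e(\Sigma)\mid e(\Sigma^+)$.

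\begin{lem}\label{L:system}
Let $\cF$ be a face of level $i$ and depth $s\geq1$. Then $\ind\cF$ divides $e(\Sigma)$ for a system $\Sigma$ of one of two kinds. Either $\Sigma$ has $i-2$ forms, or it has $i-1$ forms and connects some $s$ pieces by vertical forms alone or by horizontal forms alone.
\end{lem}

\begin{proof}
The span of $\cF$ is defined by $i-s$ attack equations and $s$ fixations, all independent. On each axis that has fixations, subtract one of them from the others and then ignore it. What remains is $\Sigma\bz=\beta$, where $\beta$ is integral and vanishes on the diagonal forms. The system $\Sigma$ is of the first kind if both axes have fixations, and of the second kind otherwise.

The index is the order of $\beta$ in $G(\Sigma)$. The substitution carries an integral solution of $\Sigma^*\bz=N\beta$ to one of $\Sigma\bz=N\beta$, because the factors $2$ occur only in equations with right side $0$. So the index also divides the order of $\beta$ in $G(\Sigma^*)$.
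\end{proof}

Call a system on $q$ pieces \emph{complete} if it has $2q-2$ forms. Any system can be completed by adding axial forms.

Suppose $\Sigma$ is complete and has $k$ diagonal forms. Its vertical forms are the edges of a forest on the pieces, whose components we call \emph{vertical classes}. Let $X$ be the multigraph whose vertices are these classes and whose edges are the diagonal forms. Define $Y$ in the same way from the horizontal forms. Together, $X$ and $Y$ have $k+2$ vertices. The axial forms can be given arbitrary integer values, so eliminating them shows that
\begin{equation}\label{E:matrix}
G(\Sigma)\cong\operatorname{coker}\,[\,A_X\ \ A_Y\,].
\end{equation}
Here $A_X$ and $A_Y$ are oriented edge--vertex incidence matrices, each with one arbitrarily chosen column deleted. The matrix is $k\times k$ and nonsingular, so $X$ and $Y$ are connected. By Laplace expansion, its determinant is a sum of terms $\pm1$. There is one term for each spanning tree of $X$ whose complement is a spanning tree of $Y$.

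\begin{lem}\label{L:small}
Let $k\leq7$. If $\Sigma$ has at most $k$ diagonal forms, then the exponent of $G(\Sigma)$ divides $\ell_{k+1}$. Consequently $e(\Sigma)\mid\ell_{k+1}$ if either family has at most $k$ forms in $\Sigma$, and in particular if $|\Sigma|\leq2k+1$.
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is complete, that it has exactly $k$ diagonal forms, and that $X$ has no more vertices than $Y$. Then $X$ has at most four vertices, and four only if $k\geq6$. Having at most seven edges, $Y$ is planar. Let $Z$ be a planar dual of $Y$. It has as many vertices as $X$, and the terms of the determinant correspond to the common spanning trees of $X$ and $Z$. Write $G=G(\Sigma)$.

If $X$ has at most three vertices, it has at most $\max(1,k,\lfloor k^2/3\rfloor)$ spanning trees. For $k=0,\dots,7$ these numbers are $1,1,2,3,5,8,12,16$, so $|G|\leq F_{k+1}$.

Suppose $X$ and $Z$ have four vertices and one of them has two nonadjacent vertices. Let those vertices send $a_1,b_1$ and $a_2,b_2$ edges to the other two, and let the other two be joined by $w$ edges. Put $d_j=a_j+b_j$ and $\delta=d_1+d_2$. The number of spanning trees is
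\[
d_1d_2w+a_1b_1d_2+a_2b_2d_1\ \leq\ d_1d_2\Big(w+\frac\delta4\Big)\ \leq\ \frac{\delta^2}4\Big(k-\frac{3\delta}4\Big)\ \leq\ \frac{16k^3}{243}.
\]
Thus $|G|\leq14$ if $k=6$, and $|G|\leq22$ if $k=7$. In both cases $|G|$ divides $\ell_{k+1}$.

We may now assume that both $X$ and $Z$ contain $K_4$.

\smallskip
\textbf{Case $k=6$.} Here $|G|\leq16$, and we need only show that $G$ is not cyclic of order $16$. If $|G|=16$, then $X$ and $Z$ have the same spanning trees, hence the same circuits. Modulo $2$, the columns of $A_X$ span the cut space of $X$. Those of $A_Y$ span the cycle space of $Z$, which is that of $X$. The three quadrilaterals of $K_4$ lie in both spaces. So the matrix has corank at least $2$ modulo $2$, and $G$ is not cyclic.

\smallskip
\textbf{Case $k=7$.} Here $|G|\leq24$, and we need only exclude $|G|=23$. That value requires both graphs to be $K_4$ with one edge doubled, which has $24$ spanning trees. It also requires exactly one spanning tree of $Z$ to fail to be a spanning tree of $X$.

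If the parallel pair of $X$ is not parallel in $Z$, it lies in at least three spanning trees of $Z$, none of which is a tree of $X$. If the parallel pairs agree, delete one edge of the pair to get two copies of $K_4$ on the same six edges. Any three triangles of $K_4$ determine the fourth, as their sum modulo $2$. So either the copies have the same triangles, and then $X$ and $Z$ have the same spanning trees, or at least two triangles of $X$ are spanning trees of $Z$. Each possibility is a contradiction.
\end{proof}

The next lemma disposes of the faces of depth at least $4$.

\begin{lem}\label{L:four}
Let $3\leq\kappa\leq9$, and let $t>F_{\kappa-1}$ be a prime power. Assume that $t>2^{\kappa-4}$ or $(t,\kappa)=(16,8)$. If $\Sigma$ has $2\kappa-2$ forms and connects four pieces by vertical forms, then $t\nmid e(\Sigma)$.
\end{lem}

\begin{proof}
Suppose $t\mid e(\Sigma)$. Since $t\nmid\ell_{\kappa-1}$, Lemma~\ref{L:small} shows that $\Sigma$ has exactly $\kappa-1$ diagonal forms. It also shows that $t\nmid e(\Sigma_1)$ for every system $\Sigma_1$ with $2\kappa-3$ forms.

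\smallskip
\textbf{Reduction to $\kappa$ pieces.} View the forms as the edges of a graph on the pieces. Choose one piece in each component and identify the chosen pieces. Since each component can be translated separately, the two groups do not change. So we may assume the graph is connected. It has at least $\kappa$ vertices, by independence.

If it has more, the common zero set of the forms has dimension greater than $2$. It therefore contains a configuration in which two adjacent pieces $j,l$ are at different points. Take a form joining them, and adjoin a form of the other family on the same two pieces. The new form does not vanish at that configuration, so we obtain a system $\Sigma^+$.

An axial and a diagonal form in $z_j-z_l$ have determinant $\pm1$. These two forms can thus be eliminated from both $\Sigma^+$ and $(\Sigma^+)^*$, by putting $z_l=z_j$ in the other forms, without changing the cokernels. The result is a system $\Sigma_1$ with $2\kappa-3$ forms and $t\mid e(\Sigma_1)$, which is impossible. Hence $\Sigma$ is a complete system on $\kappa$ pieces.

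\smallskip
\textbf{The determinant.} Call the vertical class containing the four pieces the \emph{root}, and let its column be the one deleted from $A_X$ in \eqref{E:matrix}. Let $v_j^\epsilon$ be the column of coefficients of $x_j$ in the diagonal forms of sign $\epsilon$, with zeros in the other rows. The column of a class $C$ is $\sum_{j\in C}(v_j^++v_j^-)$. Expanding by multilinearity writes the determinant as a sum of
\[
\prod_{C\neq\text{root}}2|C|\ \leq\ \prod_{C\neq\text{root}}2^{|C|}\ \leq\ 2^{\kappa-4}
\]
determinants.

Each of these is $0$ or $\pm1$. Indeed, if $v_j^\epsilon$ is chosen for the class $C$, then the variable $\xi_C$ of that column occurs only in the combination $y_j+\epsilon\xi_C$. Take that combination as a new variable in place of $\xi_C$, for every $C$. This change is unimodular, and it makes every row a difference of two variables, of which one or both may be the deleted one. The matrix becomes a submatrix of an incidence matrix.

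Thus $t\leq|G(\Sigma)|\leq2^{\kappa-4}$, which leaves only $(t,\kappa)=(16,8)$. In that case exactly four pieces lie outside the root, and all the terms are equal and nonzero. The diagonal forms of each sign make a forest on the eight pieces. If every component of both forests met the root, there would be at least eight diagonal forms, but there are seven. So some component $\Delta$, of sign $\epsilon$ and possibly a single piece, misses the root.

Consider the terms that choose a column $v_j^\epsilon$ with $j\in\Delta$ in every class meeting $\Delta$. Since $\sum_{j\in\Delta}v_j^\epsilon=0$, these terms add up to zero. This is a contradiction.
\end{proof}

\subsection{Rigid configurations}

Two queens at opposite corners of a unit square are rigid. Suppose a rigid configuration has bounding box $[0,w]\times[0,h]$ and a queen at the corner $(w,0)$. Add a queen at $(w+h,h)$. It attacks the corner queen diagonally and some queen on the top side horizontally. So the new configuration is rigid, and it again has a queen in a corner. By symmetry, a box $(w,h)$ yields both $(w+h,h)$ and $(w+h,w)$ at the cost of one queen. This is the step behind the Fibonacci spirals of Part~IV. It produces each of the rows $\kappa=3,\dots,8$ of Table~\ref{Tb:boxes} in turn.

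\begin{table}[ht]
\begin{tabular}{c|l|l}
$\kappa$ & boxes $(w,h)$ & prime powers $t$\\ \hline
3 & $(2,1)$ & 2\\
4 & $(3,1),(3,2)$ & 3\\
5 & $(4,3),(5,2),(5,3)$ & 4, 5\\
6 & $(7,2),(7,4),(7,5),(8,5)$ & 7, 8\\
7 & $(9,7),(11,7),(12,5),(12,7),(13,8)$ & 9, 11, 13\\
8 & $(16,9),(17,12),(19,12)$ & 16, 17, 19\\
9 & $(37,32)$ & 37
\end{tabular}
\medskip
\caption{Bounding boxes of rigid configurations of $\kappa$ queens.}
\label{Tb:boxes}
\end{table}

The last row needs a different configuration, shown in Figure~\ref{F:nine}. Require consecutive queens among $z_1,\dots,z_9$ to attack diagonally, with slopes $+1,-1,+1,\dots$, and impose
\[
x_4=x_2,\quad y_5=y_1,\quad x_6=x_1,\quad y_7=y_2,\quad x_8=x_3,\quad y_9=y_4 .
\]
With $z_1=(0,0)$, these equations give successively
\begin{align*}
z_2&=(a,\,a), & z_3&=(a+b,\,a-b), & z_4&=(a,\,a-2b),\\
z_5&=(2a-2b,\,0), & z_6&=(0,\,2b-2a), & z_7&=(2b-3a,\,a),\\
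z_8&=(a+b,\,5a-b), & z_9&=(5a+2b,\,a-2b).
\end{align*}
One more attack, $x_9=x_5$, forces $3a+4b=0$. Taking $(a,b)=(4,-3)$ gives the rigid configuration
\[
(0,0),\ (4,4),\ (1,7),\ (4,10),\ (14,0),\ (0,-14),\ (-18,4),\ (1,23),\ (14,10),
\]
of width $32$ and height $37$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.15]
\draw[gray!50] (-18,-14) rectangle (14,23);
\draw[thick] (0,0)--(4,4)--(1,7)--(4,10)--(14,0)--(0,-14)--(-18,4)--(1,23)--(14,10);
\draw[dashed] (4,4)--(4,10) (0,0)--(14,0) (0,0)--(0,-14) (-18,4)--(4,4)
 (1,7)--(1,23) (4,10)--(14,10) (14,0)--(14,10);
\foreach \x/\y/\j/\w in {0/0/1/left,4/4/2/right,1/7/3/left,4/10/4/above,
 14/0/5/right,0/-14/6/below,-18/4/7/left,1/23/8/above,14/10/9/right}
 {\fill (\x,\y) circle (0.55); \node[\w] at (\x,\y) {\scriptsize$\j$};}
\end{tikzpicture}
\caption{Nine queens held rigid by eight diagonal and seven axial attacks.}
\label{F:nine}
\end{figure}

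\begin{proof}[Proof of Theorem~\ref{T:queens}]
Let $t$ be a prime power in row $\kappa$ of Table~\ref{Tb:boxes}. The pair $(t,\kappa)$ satisfies the hypotheses of Lemma~\ref{L:four}. Let $q\geq\kappa$, and let $\zeta$ have order $t$.

By Lemmas~\ref{L:system} and~\ref{L:small}, a face of level at most $2\kappa-2$ has index dividing $\ell_{\kappa-1}$, which $t$ does not divide. So $\widehat\gamma_i(\zeta)=0$ for $i\leq2\kappa-2$.

Now take a face of level $2\kappa-1$ and depth at least $4$. Its system either has $2\kappa-3$ forms or, after exchanging the axes if necessary, is covered by Lemma~\ref{L:four}. In both cases $t$ does not divide the index. On the other hand, the sides of each box in the table are coprime, so Lemma~\ref{L:rigid} supplies a ridge of level $2\kappa-1$ and index $t$. Theorem~\ref{T:main}(b) gives $\widehat\gamma_{2\kappa-1}(\zeta)\neq0$.

Hence $t\mid p_{2\kappa-1}$, and the polynomial multiplying $\zeta^n$ in $u(q;n)$ has degree exactly $2q-2\kappa+1$. The generating function therefore has a pole of multiplicity $2(q-\kappa+1)$ at $\zeta^{-1}$. The case $(t,\kappa)=(37,9)$ is part (b).

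For $q\leq8$, the rows with $\kappa\leq q$ list all the prime powers up to $F_q$, so $\ell_q\mid p$. A vertex has level $2q$, so its denominator divides $\ell_q$ by Lemmas~\ref{L:system} and~\ref{L:small}. Thus $\ell_q\mid p\mid D\mid\ell_q$, which is part (a).
\end{proof}

\section{Three Pieces with Period Collapse}\label{S:collapse}

Faces of depth $4$ can cancel one another, and they can do so as early as level $6$.

\begin{thm}\label{T:collapse}
Let $r\geq5$ be prime. For three copies of the rider with basic moves
\[
m_1=(2,1),\quad m_2=\big(1,\tfrac{r+1}2\big),\quad m_3=(2,-1),\quad m_4=(r-2,1),
\]
the prime $r$ divides the denominator $D$ but not the period $p$.
\end{thm}

\begin{proof}
No coordinate of a move is divisible by $r$. Write $[jl]:=|\det(m_j,m_l)|$. Then $[12]=[34]=r$, while
\[
[13]=4,\qquad[14]=r-4,\qquad[23]=r+2,\qquad[24]=\tfrac12(r^2-r-4)
\]
are prime to $r$. We first find all vertices whose denominator is divisible by $r$. Subspaces in which two pieces coincide, or one piece is uninvolved, have none, by Lemma~\ref{L:rigid}. Two types remain.

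\smallskip
\textbf{Triangles.} Three different moves $m_j,m_k,m_l$ form an integral triangle with sides $\pm[kl]m_j$, $\pm[jl]m_k$, $\pm[jk]m_l$. For the triples $123$, $124$, $134$, $234$, the longer side of its bounding box is respectively
\[
2(r+2),\qquad r^2-r-4,\qquad4(r-2),\qquad r^2-4 .
\]
These are prime to $r$. By Lemma~\ref{L:rigid}, so are the denominators.

\smallskip
\textbf{Paths.} Let $\cU$ be given by \eqref{E:path}, with the moves possibly equal. A vertex is determined by four fixations, at least one on each axis. Taking differences gives two independent equations for $(a,b)$ with integral right sides. Their left sides are among
\[
ca,\quad c'b,\quad ca+c'b,\quad da,\quad d'b,\quad da+d'b .
\]
The determinant is, up to sign, a product of two coordinates of moves, unless the left sides are $ca+c'b$ and $da+d'b$. So a denominator divisible by $r$ requires $z_1$ and $z_3$ to be distinct corners, and the moves to be $\{m_1,m_2\}$ or $\{m_3,m_4\}$. Each of these two pairs gives six subspaces, which differ only in the labelling of the pieces and have $\mu=1$.

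A line of positive slope through $(1,0)$ or $(0,1)$ meets the square only at that corner. The same is true of a line of negative slope through $(0,0)$ or $(1,1)$. For $\{m_1,m_2\}$ this forces $\{z_1,z_3\}=\{(0,0),(1,1)\}$. Since the two slopes lie on opposite sides of $1$, both assignments give vertices with $z_2$ interior.

For $\{m_3,m_4\}$, label the pieces so that $z_2-z_1$ is parallel to $m_4$. Then $z_1\in\{(0,0),(1,1)\}$ and $z_3\in\{(1,0),(0,1)\}$. Up to a half-turn of the board, $z_1=(0,0)$. The choice $z_3=(1,0)$ gives the interior point $z_2=((r-2)/r,\,1/r)$, which shows that $r\mid D$. The choice $z_3=(0,1)$ gives $x_2=2(r-2)/r>1$, which is off the board. So there are again two vertices, this time with $z_3-z_1=\pm(1,0)$.

\smallskip
\textbf{The contributions.} Brion's theorem \cite{Brion} says that the sum of $e^{\langle\xi,\bz\rangle}$ over the lattice points of a rational polytope equals the sum of the corresponding meromorphic functions for the tangent cones at its vertices. Apply it to $N\cP_\cU$, where $N=n-1$, and take constant terms at $\xi=0$ along a generic line. Each vertex then contributes a quasipolynomial whose period divides its denominator. So only the vertices just found can affect the divisibility of $p$ by $r$.

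At those vertices the tangent cone is an orthant in the coordinates $(z_1,z_3)$. The lattice consists of the integral pairs with $\phi(z_3-z_1)\equiv0\pmod r$. Here $\phi(x,y)=x-2y$ for $\{m_1,m_2\}$, and $\phi(x,y)=x+2y$ for $\{m_3,m_4\}$. We express this congruence by the factor
\[
\frac1r\sum_{\eta^r=1}\eta^{\phi(z_3-z_1)}.
\]
The term $\eta=1$ contributes a polynomial in $n$. For $\eta\neq1$ we get a product of four geometric series, regular at $\xi=0$.

Consider one axis, and let $\theta\in\{\eta,\eta^{\pm2}\}$ be the weight of a unit step along it. The two series for this axis have product
\[
\frac1{|1-\theta|^2}\qquad\text{or}\qquad
\frac{\theta^{\pm N}}{(1-\theta^{\mp1})^2}=-\frac{\theta^{\pm n}}{|1-\theta|^2},
\]
according as that coordinate of $z_3-z_1$ is $0$ or $\pm1$ at the vertex. Define the even function
\[
R(n):=\frac1r\sum_{\eta^r=1,\ \eta\neq1}\frac{\eta^n}{|1-\eta|^2\,|1-\eta^2|^2}.
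\]
Apart from a polynomial, a vertex for $\{m_1,m_2\}$ contributes $R(n)$, since it has two minus signs and $\phi(1,1)=-1$. A vertex for $\{m_3,m_4\}$ contributes $-R(n)$, since it has one minus sign and $\phi(1,0)=1$. There are twelve vertices of each kind, so these terms cancel, and $r\nmid p$.
\end{proof}

The smallest of these riders has moves $(2,1)$, $(1,3)$, $(2,-1)$, $(3,1)$. Letting $r$ grow shows that $D/p$ is unbounded, even for three pieces with four moves.

\section{Further Questions}

\subsection{Recurrences}

Section 8.2 of Part~II asks why $u(q;n)$ satisfies a recurrence so much shorter than its period. Theorem~\ref{T:main}(a) gives a reason. The order of each pole divides the denominator of a single vertex, whereas the period is a least common multiple of such orders. For the queen this is easy to quantify.

\begin{prop}
The counting function for $q$ queens satisfies a linear recurrence with constant coefficients of length at most $(2q+1)4^{q-1}$.
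\end{prop}

\begin{proof}
A system has at most $2q-2$ forms, so either $\Sigma$ or $\Sigma^*$ has at most $q-1$ diagonal forms. After completing that system, the Laplace expansion of \eqref{E:matrix} has at most $2^{q-1}$ terms. By Lemma~\ref{L:system}, every index is at most $2^{q-1}$. There are at most $4^{q-1}$ roots of unity of order up to that bound, and each pole has multiplicity at most $2q+1$.
\end{proof}

\subsection{What remains open}

We have disproved the formula $p=\ell_q$ only for $q=9$. For $q\geq10$ the prime $37$ divides $\ell_q$, so a larger prime power is needed. Lemma~\ref{L:four} cannot supply one for large $q$, because its bound doubles with each queen.

\begin{prob}
Does the period for $q$ queens fail to divide $\ell_q$ for every $q\geq9$? Does it always equal $D$?
\end{prob}

For general riders we have not determined $p_i$ when $i\geq6$. Theorem~\ref{T:collapse} shows that $p_6\neq\pi_6$ can occur with three pieces. It does not exclude equality when there are more pieces.

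\begin{prob}
For a fixed rider and a fixed $i$, is $p_i=\pi_i$ for all sufficiently large $q$?
\end{prob}

\section*{Appendix: Dictionary of Notation}

\noindent\begin{tabular}{ll}
$u(q;n)$, $\gamma_i$ & counting quasipolynomial and its coefficients\\
$p$, $p_i$ & periods of $u(q;n)$ and of $\gamma_i$\\
$D$ & least common denominator of all vertices\\
$\cU$, $\cP_\cU$ & intersection subspace and its part in the unit cube\\
$\alpha(\cU;n)$, $\bar\gamma_s$ & subspace count and its coefficients\\
$\ind\cF$, $\pi_i$ & index of a face; lcm of the indices at level $i$\\
$\Lambda$, $\Lambda'$ & the values of $\pi_3$ and $\pi_4$\\
$\rho_g$ & periodic term of a ridge of index $g$\\
$F_q$, $\ell_q$ & Fibonacci number; $\lcm(1,\dots,F_q)$\\
$\Sigma$, $\Sigma^*$ & system of attack forms and its transform\\
$G(\Sigma)$, $e(\Sigma)$ & cokernel; gcd of the exponents of $G(\Sigma)$, $G(\Sigma^*)$
\end{tabular}

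\end{document}
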